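\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pos}[4]{\langle #1,\,#2\mid #3,\,#4\rangle}

\title{Anonymous Disclosure of Long Secrets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the cryptogenography game, a group talks in public in order to disclose a secret without exposing the members who knew it. This paper solves the two-player game for every secret longer than one bit: if the secret takes $M\ge4$ equally likely values, the optimal success probability is exactly $1/(2\sqrt M)$. A finite protocol attains this value if and only if $M$ is a perfect square. The formula fails for $M=2$ and $M=3$, whose values remain open; for one bit, we lower the upper bound from $0.3672$ to $0.3484$. With $n$ players of whom $\ell$ know the secret, we show that the value is always within a factor of nine of $(1-\ell/n)M^{-1/(\ell+1)}$, and we find its exact limit when the length of the secret grows in proportion to $\ell$.
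\end{abstract}

\newpage
\section{Introduction}

People who hold sensitive information often want it known without being known as its source. The usual tools for this purpose rely on a private channel, a trusted intermediary, or an adversary with limited computing power. When none of these is available, the only cover comes from other people who speak as if they too might be informed. \citet{brody2014} formalized this situation as the \emph{cryptogenography} game. A group wins if its public conversation identifies the secret and an observer of that conversation accuses a member who did not know it.

Such cover is costly, because uninformed speakers make mistakes. Suppose that one of two employees knows a two-digit code. They can agree that the first announces the first digit and the second announces the second, with the uninformed employee guessing. The announced code is right one time in ten. When it is right, the two employees look equally suspicious, so they win with probability $1/20$. One might hope to do better through a long exchange of partial hints. For a one-bit secret, long exchanges do help: the best known protocol, found by computer search, has $18{,}248$ states \citep{doerr2020}.

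This paper asks how well the group can do with a secret of arbitrary length. We use the general form of the game introduced by \citet{jakobsen2014}. There are $n$ players, and a random set of $\ell$ of them, the \emph{owners}, learn a secret that is uniform on $M$ values. The \emph{value} is the supremum of the winning probability over all protocols. To our knowledge, it has not previously been determined for any choice of $M\ge2$, $\ell$, and $n$.

Our main result is that the value of the two-player game equals $1/(2\sqrt M)$ for every $M\ge4$ (Theorem \ref{thm:two}). Thus, an $h$-bit secret can be disclosed anonymously with probability $2^{-1-h/2}$ for every $h\ge2$, and the two employees cannot improve on their simple agreement. The substance of the result concerns secrets that cannot be cut into two equal halves, such as those with three bits. For these, no finite protocol is optimal (Theorem \ref{thm:finite}). The players nevertheless approach the same formula by cycling through four moves, each of which offers a chance to finish without any loss.

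The cycle needs five candidate values for the secret, and smaller secrets are indeed exceptional. For $M=2$ and $M=3$, the value lies strictly below $1/(2\sqrt M)$ (Theorem \ref{thm:small}). We do not determine these two values. For one bit, however, our upper bound of $(2-e^{-1/2})/4<0.3484$ removes almost two thirds of the gap between the best known bounds, $0.3384$ and $0.3672$.

The upper bounds come from running a protocol on inputs that never occur in the game, and this argument extends to larger groups. For all $M$, $\ell$, and $n$, it determines the value up to a factor of nine (Theorem \ref{thm:order}). When the number of owners grows in proportion to the length of the secret, it yields the exact limit (Theorem \ref{thm:limit}).

\medskip

After a review of earlier work in Section \ref{sec:lit}, Section \ref{sec:model} sets up the game. Section \ref{sec:general} treats groups of any size, and Section \ref{sec:two} treats two players. Section \ref{sec:disc} takes up an extension and the limits of the method, and Section \ref{sec:conc} closes. The appendix contains every proof.

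\subsection{Related Literature}\label{sec:lit}

The closest work concerns one-bit secrets. \citet{brody2014} place the two-player value between $1/3$ and $3/8$, and characterize it as the least function with a certain concavity property. \citet{doerr2020} recast this characterization as a vector-splitting game, use protocols that revisit earlier states, and narrow the interval to $[0.3384,0.3672]$. We work in the framework of these two papers. Lemma \ref{lem:value} is its extension to $M$ values, together with a second-moment bound.

Longer secrets and multiple owners are studied by \citet{jakobsen2014}. With $h=\log_2M$ and sufficiently many players, he shows that the value tends to one if $h=o(\ell)$ and to zero if $\ell=o(h)$. He also finds the rate at which information can be leaked reliably when no player's posterior probability of being an owner may exceed $c$. The limit in Theorem \ref{thm:limit} is the inverse of his capacity function, and the lower bound in that theorem is essentially his coding theorem. Our contribution there is the matching upper bound, which must allow for protocols that often output the wrong secret or expose an owner.

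Finally, we borrow three ideas from other areas. Evaluating a protocol on recombined inputs is the cut-and-paste method of communication complexity \citep{baryossef2004}. Processes in which two vectors move in alternation, and cyclic configurations that cannot be resolved in finitely many steps, go back to \citet{aumann1986}; unbounded interaction is also needed in the settings of \citet{chitambar2011} and \citet{braverman2013}. Our obstruction to finite protocols adapts the theorem of \citet{dehn1903} on tiling rectangles by squares, in its standard proof by additive functions.

\section{The Model}\label{sec:model}

\subsection{Setup}

There are $n$ players and one observer. The secret $\omega$ is uniform on $\Omega=\{1,\dots,M\}$, where $M\ge2$. Independently of $\omega$, a uniformly random set of $\ell$ players becomes the set of owners, where $1\le\ell<n$. An owner's \emph{type} is $\omega$, and every other player's type is $\emptyset$. Each player knows only her own type.

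\paragraph{Protocols} A \emph{protocol} is a finite rooted tree. Each internal node names a speaker and specifies, for each type of that speaker, a distribution over the node's children. Each leaf $\tau$, called a \emph{transcript}, carries an output $o(\tau)\in\Omega$. Let $a_i(\tau|\theta)$ be the product of the probabilities with which player $i$ of type $\theta$ sends her messages along the path to $\tau$. Under any profile of types, transcript $\tau$ has probability $\prod_ia_i(\tau|\theta_i)$. Hence
\begin{equation}\label{eq:product}
\sum_\tau\prod_{i=1}^na_i(\tau|\theta_i)=1\qquad\text{for all }\theta_1,\dots,\theta_n\in\Omega\cup\{\emptyset\}.
\end{equation}

\paragraph{The observer} The observer knows the protocol, sees the transcript, and accuses one player. The players \emph{win} if $o(\tau)=\omega$ and the accused player is not an owner. The observer chooses the accusation to minimize the probability of this event.

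\subsection{The Players' Problem}

\begin{definition}
The \textbf{value} $P(M,\ell,n)$ is the supremum of the winning probability over all protocols. For two players and one owner, we write $P(M):=P(M,1,2)$.
\end{definition}

We call the two players Alice and Bob. The next example shows the difficulty that arises when $M$ is not a square.

\begin{example}\label{ex:five}
Let $M=5$. Alice announces a shortlist of two or three values. A non-owner chooses size two with probability $4/5$, and an owner does so with probability $16/25$. Given the size, the list is uniform, except that an owner includes the secret. Bob then picks the output from the list. He picks the secret if he owns it and it is listed, and picks uniformly otherwise. The players win with probability $11/50=0.22$, whereas $1/(2\sqrt5)\approx0.2236$.
\end{example}

\section{Groups of Any Size}\label{sec:general}

We first express the winning probability through likelihood ratios, and then use this expression to bound the value.

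\subsection{Likelihood Ratios and Hypothetical Runs}

A protocol has \emph{full support} if a non-owner sends each available message with positive probability. On a fixed tree, the winning probability is continuous in the message probabilities. It therefore suffices to prove upper bounds on the value for protocols with full support.

Given such a protocol, consider the \emph{null run}, in which every player has type $\emptyset$, and let $\E_0$ denote expectation over its transcript. Define
\[
L_i(\omega):=\frac{a_i(\tau|\omega)}{a_i(\tau|\emptyset)},\qquad X_i:=L_i(o(\tau)).
\]
Thus, $X_i$ measures the evidence against player $i$ when the output is correct. Let $e_r$ denote the $r$-th elementary symmetric polynomial, and let $X_{-j}$ be the vector $X$ without its $j$-th entry.

\begin{lemma}\label{lem:ratio}
For any protocol with full support,
\begin{enumerate}[(i)]
\item the winning probability equals $\E_0\big[\min_je_\ell(X_{-j})\big]\big/\big(M\binom n\ell\big)$;
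\item $\E_0\big[\prod_{i\in S}X_i\big]\le M$ for every set $S$ of players.
\end{enumerate}
\end{lemma}

Part (ii) applies to sets of every size, although only sets of size $\ell$ ever own the secret. This is what limits the players. To hide $\ell$ owners, they must make at least $\ell+1$ players look suspicious at once. A run in which all of those players really are owners is well defined, and its probabilities must also sum to one.

For lower bounds we use a protocol without interaction. In the \emph{list protocol} with parameters $q\in(0,1)$ and $k\ge\ell$, each player announces a list that contains each value independently with probability $q$, except that an owner always includes the secret. The output is the smallest value that appears on at least $k$ lists, or $1$ if there is none.

\begin{lemma}\label{lem:list}
Let $K$ be distributed as $\ell+\Bin(n-\ell,q)$. The list protocol wins with probability at least
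\[
\big(1-M\Pr[\Bin(n,q)\ge k]\big)\cdot\E\big[(1-\ell/K)\,\one\{K\ge k\}\big].
\]
\end{lemma}

\subsection{The Value up to a Constant Factor}

\begin{theorem}\label{thm:order}
For all $M\ge2$ and $1\le\ell<n$,
\[
\frac19\Big(1-\frac\ell n\Big)M^{-1/(\ell+1)}\;\le\;P(M,\ell,n)\;\le\;\Big(1-\frac\ell n\Big)M^{-1/(\ell+1)}.
\]
\end{theorem}

The factor $1-\ell/n$ is the chance that a blind accusation misses the owners. The other factor is the cost of disclosure: in effect, the secret is divided among $\ell+1$ speakers, one of whom has to guess her part. The upper bound is attained when $n=\ell+1$ and $M=m^n$ for an integer $m$. In that case each player announces one base-$m$ digit of the secret, and the non-owner guesses hers uniformly.

\subsection{Many Owners}

With many owners, the remaining constant can be identified. Let
\[
g(c):=-\frac{\ln(1-c)}c\quad\text{for }c\in(0,1),\qquad g(0):=1.
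\]
This function is continuous, strictly increasing, and unbounded on $[0,1)$.

\begin{theorem}\label{thm:limit}
Suppose that $\ell\to\infty$, $\ell/n\to\beta\in[0,1)$, and $(\ln M)/\ell\to\rho\in(0,\infty)$. Then $P(M,\ell,n)\to1-c$, where $c\in(\beta,1)$ is the unique solution of $g(c)=g(\beta)+\rho$.
\end{theorem}

The list protocol attains the limit by hiding the owners among about $\ell/c$ equally suspicious players. A protocol could instead gamble, exposing an owner after some transcripts in order to protect everyone better after others. Theorem \ref{thm:limit} shows that this gains nothing in the limit.

\section{Two Players and Optimal Protocols}\label{sec:two}

Theorem \ref{thm:order} gives $P(M)\le1/(2\sqrt M)$. This section determines when equality holds and when a protocol attains it.

\subsection{Positions and Splitting}

A \emph{position} is a pair $(x,y)\in\R_+^M\times\R_+^M$. We interpret $x_\omega$ as the weight of the event that Alice owns the secret $\omega$, and $y_\omega$ as the corresponding weight for Bob. With the output chosen optimally, the \emph{payoff} of a protocol at $(x,y)$ is
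\begin{equation}\label{eq:payoff}
\sum_\tau\max_{\omega}\min\big\{x_\omega a_1(\tau|\omega)a_2(\tau|\emptyset),\ y_\omega a_1(\tau|\emptyset)a_2(\tau|\omega)\big\}.
\end{equation}
Let $V(x,y)$ be the supremum of this payoff over all protocols. Writing $\one$ for the all-ones vector, we have $P(M)=V(\one,\one)/(2M)$.

For a protocol with full support, define the final position and its worth by
\[
x^\tau_\omega:=x_\omega L_1(\omega),\qquad y^\tau_\omega:=y_\omega L_2(\omega),\qquad Z:=\max_\omega\min\{x^\tau_\omega,y^\tau_\omega\}.
\]
A function of $(x,y)$ is \emph{biconvex} if it is convex in each vector when the other is held fixed.

\begin{lemma}\label{lem:value}
The function $V$ and the final position have the following properties.
\begin{enumerate}[(i)]
\item $V$ is continuous and homogeneous of degree one. It is unchanged by permuting $\Omega$ or exchanging $x$ and $y$, and it depends only on the coordinates with $x_\omega y_\omega>0$.
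\item $V$ is concave in $x$ for fixed $y$, and concave in $y$ for fixed $x$.
\item A protocol with full support has payoff $\E_0Z$. It satisfies $\E_0Z^2\le x\cdot y$, and $\E_0F(x^\tau,y^\tau)\ge F(x,y)$ for every biconvex $F$.
\end{enumerate}
In particular, $V(x,y)\le\sqrt{x\cdot y}$.
\end{lemma}

\begin{definition}
A position is \textbf{normalized} if $x\cdot y=1$. Its \textbf{loss} is then $D(x,y):=1-V(x,y)\ge0$, and it is \textbf{tight} if its loss is zero.
\end{definition}

By part (ii), either player can split her own vector into others that average to it, and the loss is at most the average of the resulting losses. The simplest split narrows the candidates to a random shortlist. Let $[m;a,b]$ denote a position in which $m$ coordinates have $(x_\omega,y_\omega)=(a,b)$ and all others have $x_\omega y_\omega=0$. It is normalized when $mab=1$.

\begin{lemma}\label{lem:thin}
Let $mab=1$ and $1\le m'\le m$. Then
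\[
D[m;a,b]\le D[m';ma/m',b]\quad\text{and}\quad D[m;a,b]\le D[m';a,mb/m'].
\]
Consequently, $[m;a,b]$ is tight if $a$ or $b$ equals $1/k$ for an integer $k\le m$.
\end{lemma}

\subsection{Secrets with at Least Four Values}

\begin{proposition}\label{prop:tight}
If $M\ge4$, $Mab=1$, and $a,b\le1/2$, then $[M;a,b]$ is tight.
\end{proposition}

Taking $a=b=1/\sqrt M$ gives $V(\one,\one)=\sqrt M$ by homogeneity, and hence our main result.

\begin{theorem}\label{thm:two}
For every $M\ge4$,
\[
P(M)=\frac1{2\sqrt M}.
\]
\end{theorem}

In particular, the protocol in Example \ref{ex:five} is not optimal. It ends with $Z=2$ or $Z=3$, while reaching the bound requires $Z$ to equal $\sqrt5$ after almost every conversation. The proof shows how the players can remove this rounding error.

\subsubsection{Sketch of the Proof of Theorem \ref{thm:two}}

Two shortlists reduce any larger secret to five candidates. Divide these into block I, with two values, and block II, with three. Write $\pos abcd$ for the position
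\[
x=(a,a,c,c,c),\qquad y=(b,b,d,d,d),
\]
which is normalized when $2ab+3cd=1$. Call an entry \emph{admissible} if it equals $1/2$ on block I, or if it equals $1/2$ or $1/3$ on block II.

\paragraph{Peeling.} Suppose Bob's entry on one block is admissible. Alice can then discard the other block with some probability, which leads to a tight position by Lemma \ref{lem:thin}. If she does not discard it, her entry on that other block rises.

\begin{lemma}\label{lem:peel}
Let $Q$ and $Q'$ be normalized two-block positions that differ only in the entries of one player. Suppose that her opponent's entry on one block is admissible, and that her own entry on the other block is $\lambda\ge1$ times as large in $Q'$ as in $Q$. Then $D(Q)\le D(Q')/\lambda$.
\end{lemma}

\paragraph{The cycle.} Each player peels just far enough to make one of her own entries admissible, so that the other can peel next. Define
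\[
G(r):=\pos{\tfrac12}{\tfrac12}{\tfrac r3}{\tfrac1{2r}},\qquad H(s):=\pos{\tfrac s2}{\tfrac1{2s}}{\tfrac13}{\tfrac12}.
\]
Table \ref{tab:cycle} lists four consecutive moves that lead from $G(r)$ through $H(s)$ to $G(r')$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{clllc}
Move & Speaker & Admissible entry used & Resulting position & $\lambda$\\\hline
1 & Bob & Alice's $\frac12$ on block I & $\pos{\frac12}{\frac1{2s}}{\frac r3}{\frac12}$ & $r$\\
2 & Alice & Bob's $\frac12$ on block II & $H(s)$ & $s$\\
3 & Bob & Alice's $\frac13$ on block II & $\pos{\frac s2}{\frac12}{\frac13}{\frac1{2r'}}$ & $s$\\
4 & Alice & Bob's $\frac12$ on block I & $G(r')$ & $r'$
\end{tabular}
\caption{The cycle starting from $G(r)$, with $s=1/(2-r)$ and $r'=1/(2-s)$}
\label{tab:cycle}
\end{table}

\paragraph{Staying in range.} The cycle increases $r$, so it cannot simply be repeated. However, exchanging the roles of Alice and Bob turns $G(r)$ into $G(3/(2r))$. For $r\in[1,3/2]$, the players may therefore assume that $r\le\sqrt{3/2}$, and one cycle then returns them to $[1,3/2]$. They can continue in this way for as long as they like, shrinking the loss on every pass.

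\begin{lemma}\label{lem:cycle}
The position $G(r)$ is tight for all $r\in[1,3/2]$, and $H(s)$ is tight for all $s\in[1,4/3]$.
\end{lemma}

The proof of Proposition \ref{prop:tight} then shows that a few opening moves take the initial position into these two families or their mirror images.

\subsection{Finite Protocols}

The construction above has no last round. This is unavoidable.

\begin{theorem}\label{thm:finite}
There exists a two-player protocol that wins with probability $1/(2\sqrt M)$ if and only if $M$ is a perfect square.
\end{theorem}

A protocol cuts the unit square into finitely many rectangles, with sides $a_1(\tau|\emptyset)$ and $a_2(\tau|\emptyset)$. If it attains the bound, the same rectangles, magnified by $\sqrt M$, can be reassembled into $M$ unit squares. An invariant of Dehn's type rules this out when $\sqrt M$ is irrational. Hence, for a non-square $M\ge5$, and in particular for every odd number of bits other than one, every protocol can be strictly improved.

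\subsection{Secrets with Two or Three Values}

With fewer than four values, even unlimited conversation falls short of the bound.

\begin{theorem}\label{thm:small}
The values for $M=2$ and $M=3$ satisfy
\[
P(2)\le\frac{2-e^{-1/2}}4<0.3484\qquad\text{and}\qquad P(3)\le\frac{1-10^{-6}}{2\sqrt3}.
\]
Consequently, $P(M)=1/(2\sqrt M)$ if and only if $M\ge4$.
\end{theorem}

For one bit, the second-moment bound alone gives $P(2)\le\sqrt2/4\approx0.3536$. Equality would require $Z$ to be constant. The biconvex functions $(T-x_1)^+(T-y_2)^+$, where $t^+:=\max\{t,0\}$, force $Z$ to be dispersed, and optimizing over all $T$ at once gives the stated bound. For three values we construct a single biconvex function, with no attempt to optimize the constant.

\section{Discussions}\label{sec:disc}

\subsection{Unequal Prior Suspicion}

The observer may regard one player as the more likely owner from the outset. Proposition \ref{prop:tight} covers this case over a range that widens with the size of the secret.

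\begin{corollary}\label{cor:prior}
Let $M\ge4$, and suppose that Alice is the owner with probability $\alpha$, independently of the secret. If $4/M\le\alpha/(1-\alpha)\le M/4$, the value is $\sqrt{\alpha(1-\alpha)/M}$.
\end{corollary}

\subsection{Limits of the Method}

\paragraph{On the one-bit game} Together with \citet{doerr2020}, Theorem \ref{thm:small} places $P(2)$ between $0.3384$ and $0.3484$. The cycle does not close this gap, since it relies on having three values in one block and two in the other. We have no reason to expect that the upper bound is exact.

\paragraph{On larger groups} For a fixed number of owners and more than two players, Theorem \ref{thm:order} gives the exact exponent of $M$ but not, in general, the leading constant. Its proof uses only hypothetical runs in which all owners hold the same secret. Runs in which different players hold different secrets impose further restrictions, which may be needed to identify that constant.

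\section{Conclusion}\label{sec:conc}

Anonymous disclosure in public is possible only to the extent that uninformed speakers can pass for informed ones. We have shown that this requirement fixes the order of the winning probability for every group, and its exact value for two players whenever the secret has at least four values. The two-player value is the one obtained when each player supplies half of the secret. If the secret has no exact halves, a long enough conversation makes up the difference. The secrets with two and three values are the only ones for which it cannot, and their values are the natural next question.

\appendix
\part*{Appendix}
\numberwithin{equation}{section}

\section{Proofs for Section \ref{sec:general}}

\subsection{Proof of Lemma \ref{lem:ratio}}

\begin{proof}
\textbf{(i).} Suppose that the observer accuses $j$ after $\tau$. The probability that $\tau$ occurs and the players win is
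\[
\frac1{M\binom n\ell}\sum_{|S|=\ell,\ j\notin S}\ \prod_{i\in S}a_i(\tau|o(\tau))\prod_{i\notin S}a_i(\tau|\emptyset)=\frac{e_\ell(X_{-j})}{M\binom n\ell}\prod_{i=1}^na_i(\tau|\emptyset).
\]
Minimize over $j$ and sum over $\tau$.

\medskip\noindent\textbf{(ii).} Apply \eqref{eq:product} with type $\omega$ on $S$ and type $\emptyset$ elsewhere. This gives $\E_0\prod_{i\in S}L_i(\omega)=1$ for every $\omega$. The claim follows because $\prod_{i\in S}X_i\le\sum_\omega\prod_{i\in S}L_i(\omega)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:list}}

\begin{proof}
The number $K$ of lists containing the secret has the stated distribution. Each other value appears on $\Bin(n,q)$ lists, and these counts are independent of $K$. The output is correct whenever $K\ge k$ and no other count reaches $k$.

Given the secret and all the lists, every $\ell$-subset of the $K$ players who listed the secret is equally likely to be the set of owners. Hence even an observer who is told the secret accuses an owner with conditional probability at most $\ell/K$. A union bound over the other values completes the proof.
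\end{proof}

\subsection{Proof of Theorem \ref{thm:order}}

\begin{proof}
\textbf{Upper bound.} Fix a protocol with full support, and let
\[
W:=\min_je_\ell(X_{-j})\Big/\binom{n-1}\ell,\qquad \bar X:=\frac1n\sum_iX_i.
\]
Deleting a largest entry of $X$ does not raise its mean, so Maclaurin's inequality gives $W\le\bar X^\ell$. Therefore,
\[
(\ell+1)e_{\ell+1}(X)=\sum_jX_j\,e_\ell(X_{-j})\ge n\bar X\binom{n-1}\ell W\ge(\ell+1)\binom n{\ell+1}W^{(\ell+1)/\ell}.
\]
By Lemma \ref{lem:ratio}(ii), $\E_0e_{\ell+1}(X)\le M\binom n{\ell+1}$. Thus $\E_0W^{(\ell+1)/\ell}\le M$, and Jensen's inequality gives $\E_0W\le M^{\ell/(\ell+1)}$. By Lemma \ref{lem:ratio}(i), the winning probability is $(1-\ell/n)\,\E_0W/M$, which proves the bound.

\medskip\noindent\textbf{Lower bound.} Let $\theta:=M^{-1/(\ell+1)}$, and use the list protocol with $k=\ell+1$ and $q=\theta(\ell+1)/(2en)$. Then
\[
M\Pr[\Bin(n,q)\ge\ell+1]\le M\binom n{\ell+1}q^{\ell+1}\le M\Big(\frac{enq}{\ell+1}\Big)^{\ell+1}=2^{-(\ell+1)}\le\frac14.
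\]
Let $B:=K-\ell$, whose mean is $\mu:=(\ell+1)(1-\ell/n)\theta/(2e)\le(\ell+1)/(2e)$. Let $B'\sim\Bin(n-\ell-1,q)$. Writing $B$ as a sum of indicators and applying Jensen's inequality,
\[
\E\Big[\frac B{\ell+B}\Big]=\mu\,\E\Big[\frac1{\ell+1+B'}\Big]\ge\frac\mu{\ell+1+\mu}\ge\frac{(1-\ell/n)\theta}{2e+1}.
\]
Since $3/(4(2e+1))>1/9$, Lemma \ref{lem:list} gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}

We use two classical facts about a sum of independent Bernoulli variables. Its distribution is log-concave, by Newton's inequalities, and each of its modes lies within distance one of its mean \citep{darroch1964}.

\begin{proof}
Let $u:=\ell/n$, so that $(1-u)^{-n}=e^{\ell g(u)}$.

\medskip\noindent\textbf{Lower bound.} Fix $c'\in(c,1)$. For large $\ell$, use the list protocol with
\[
q=\frac{u(1-c')}{c'(1-u)},\qquad k=\frac\ell{c'}-\ell^{2/3}.
\]
The variable $K$ has mean $\ell/c'$ and variance at most $\ell/c'$. Hence $\Pr[K\ge k]\to1$, and $\ell/K\to c'$ in probability. Next, $1-q+q/(1-c')=1/(1-u)$. Markov's inequality applied to $(1-c')^{-\Bin(n,q)}$ therefore gives
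\[
M\Pr[\Bin(n,q)\ge k]\le M(1-u)^{-n}(1-c')^k=\exp\big(\ell\,[g(c)-g(c')+o(1)]\big)\to0.
\]
By Lemma \ref{lem:list}, $\liminf P(M,\ell,n)\ge1-c'$. Now let $c'$ decrease to $c$.

\medskip\noindent\textbf{Upper bound.} Fix $c'\in(0,c)$ and a protocol with full support. Define
\[
R:=\frac{e_\ell(X)}{M\binom n\ell},\qquad \pi:=1-\frac{\min_je_\ell(X_{-j})}{e_\ell(X)},\qquad \Phi:=\frac1M\prod_{j=1}^n(1-u+uX_j),
\]
with $\pi:=1$ if $e_\ell(X)=0$. By Lemma \ref{lem:ratio}, the winning probability is $\E_0[R(1-\pi)]$, and $\E_0R\le1$. Expanding the product in $\Phi$ as a convex combination of the monomials $\prod_{i\in S}X_i$ shows that $\E_0\Phi\le1$ as well.

We claim that there is a $\gamma>0$ such that, for all large $\ell$, all protocols, and all transcripts,
\begin{equation}\label{eq:claim}
\pi<c'\ \text{ and }\ R>1/\ell\quad\Longrightarrow\quad\Phi\ge e^{\gamma\ell}R.
\end{equation}
Given the claim, the winning probability is at most $1-c'+1/\ell+e^{-\gamma\ell}$. Letting $c'$ increase to $c$ then proves the theorem.

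To prove \eqref{eq:claim}, fix a transcript that satisfies its hypotheses. Let
\[
\varphi(t):=\prod_j(1+tX_j),\qquad z:=\frac u{1-u},\qquad b:=\Pr[\Bin(n,u)=\ell].
\]
The integer $\ell$ is a mode of $\Bin(n,u)$, whose variance is at most $\ell$. Chebyshev's inequality thus gives $b\ge3/(20\sqrt\ell)$. Direct substitution yields
\begin{equation}\label{eq:identities}
\binom n\ell z^\ell=b\,e^{\ell g(u)},\qquad\frac\Phi R=b\,\frac{\varphi(z)z^{-\ell}}{e_\ell(X)}.
\end{equation}

\medskip\noindent\textbf{Step 1: a change of measure.} Relabel the players so that $X_1$ is largest. Then $\min_je_\ell(X_{-j})=e_\ell(X_{-1})$, which is positive because $\pi<1$. Set
\[
t_0:=\frac{e_{\ell-1}(X_{-1})}{e_\ell(X_{-1})}>0,\qquad p_j:=\frac{t_0X_j}{1+t_0X_j}.
\]
Since $e_\ell(X)=X_1e_{\ell-1}(X_{-1})+e_\ell(X_{-1})$, we have $p_1=\pi$. Hence $p_j<c'$ for all $j$.

A sum of independent Bernoulli variables with means $p_2,\dots,p_n$ equals $r$ with probability proportional to $t_0^re_r(X_{-1})$. It therefore takes the values $\ell-1$ and $\ell$ with the same positive probability. By log-concavity both values are modes, so the mean lies in $[\ell-1,\ell]$. It follows that
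\[
\ell-1\le\sum_{j=1}^np_j\le\ell+1.
\]

\medskip\noindent\textbf{Step 2: $z$ exceeds $t_0$ by a constant factor.} We have $t_0^\ell e_\ell(X)\le\varphi(t_0)$ and
\[
\ln\varphi(t_0)=\sum_jp_jg(p_j)\le(\ell+1)g(c').
\]
Using $R>1/\ell$ and the first identity in \eqref{eq:identities},
\[
\Big(\frac z{t_0}\Big)^\ell\ge\frac{z^\ell e_\ell(X)}{\varphi(t_0)}\ge\frac b\ell\,M\,e^{\ell g(u)-(\ell+1)g(c')}=\exp\big(\ell\,[g(c)-g(c')+o(1)]\big).
\]
The $o(1)$ term does not depend on the protocol or the transcript. Thus $z\ge\kappa t_0$ for all large $\ell$, where $\kappa:=e^{(g(c)-g(c'))/2}>1$.

\medskip\noindent\textbf{Step 3: growth of $\varphi$.} Let $\kappa':=(1+c'(\kappa-1))^{1/c'}$, which exceeds $\kappa$ by the strict concavity of $t\mapsto t^{c'}$. Since $p_j\le c'$, concavity of the logarithm gives $1+p_j(\kappa-1)\ge(\kappa')^{p_j}$. Hence
\[
\frac{\varphi(\kappa t_0)}{\varphi(t_0)}=\prod_j\big(1+p_j(\kappa-1)\big)\ge(\kappa')^{\ell-1}.
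\]
The function $\psi(t):=\ln(\varphi(t)t^{-\ell})$ is convex in $\ln t$. We have just shown that
\[
\psi(\kappa t_0)-\psi(t_0)\ge\ell\ln(\kappa'/\kappa)-\ln\kappa',
\]
which is positive for large $\ell$. By convexity, $\psi(z)\ge\psi(\kappa t_0)$. Moreover, $\psi(t_0)\ge\ln e_\ell(X)$. The second identity in \eqref{eq:identities} now gives $\Phi/R\ge(b/\kappa')(\kappa'/\kappa)^\ell$. This proves \eqref{eq:claim} with $\gamma=\frac12\ln(\kappa'/\kappa)$.
\end{proof}

\section{Proofs for Sections \ref{sec:two} and \ref{sec:disc}}

\subsection{Proof of Lemma \ref{lem:value}}

\begin{proof}
\textbf{(i).} By \eqref{eq:product}, the payoff \eqref{eq:payoff} of every protocol is $1$-Lipschitz in the $\ell_1$ norm. Hence so is $V$. The remaining properties are immediate from \eqref{eq:payoff}.

\medskip\noindent\textbf{(ii).} Let $x=\lambda x'+(1-\lambda)x''$ with $\lambda\in(0,1)$. Alice begins by sending one of two messages. She sends the first with probability $\lambda$ if her type is $\emptyset$, and with probability $\lambda x'_\omega/x_\omega$ if her type is $\omega$; her choice is arbitrary when $x_\omega=0$. The players then follow a protocol for $(x',y)$ after the first message and a protocol for $(x'',y)$ after the second. By \eqref{eq:payoff}, the total payoff is $\lambda$ times the first payoff plus $1-\lambda$ times the second. Taking suprema proves concavity in $x$, and the argument for $y$ is the same.

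\medskip\noindent\textbf{(iii).} Factoring $a_1(\tau|\emptyset)a_2(\tau|\emptyset)$ out of \eqref{eq:payoff} shows that the payoff is $\E_0Z$. Define a position at every node of the tree, using the likelihood ratios of the messages sent so far. In the null run, a message leaves the listener's vector unchanged and preserves the conditional mean of the speaker's vector. Applying Jensen's inequality at each node gives $\E_0F(x^\tau,y^\tau)\ge F(x,y)$.

Both $x\cdot y$ and $-x\cdot y$ are biconvex, so $\E_0Z^2\le\E_0[x^\tau\cdot y^\tau]=x\cdot y$. The payoff is therefore at most $\sqrt{x\cdot y}$. By continuity, this bound extends to protocols without full support.
\end{proof}

\subsection{Proof of Lemma \ref{lem:thin}}

\begin{proof}
On the $m$ relevant coordinates, Alice's vector is the average of the vectors that equal $ma/m'$ on an $m'$-subset and vanish elsewhere. The first inequality follows from Lemma \ref{lem:value}(i) and (ii), and the second is symmetric. If $b=1/k$ with $k\le m$, then
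\[
D[m;a,1/k]\le D[k;1,1/k]\le D[1;1,1].
\]
The last loss is zero, since the protocol with no messages has payoff one at $[1;1,1]$. The case $a=1/k$ is symmetric.
\end{proof}

\subsection{Proof of Lemma \ref{lem:peel}}

\begin{proof}
Say $Q=(x,y)$ and $Q'=(x',y)$. If $\lambda=1$, normalization forces $x=x'$. Otherwise, define $x^\circ$ by
\[
x=\frac1\lambda x'+\Big(1-\frac1\lambda\Big)x^\circ.
\]
The vector $x^\circ$ is constant on the block where Bob's entry is admissible, and it vanishes on the other block. Since $x^\circ\cdot y=1$, the constant is positive. Thus $(x^\circ,y)$ is a normalized position, and it is tight by Lemma \ref{lem:thin}. Concavity gives $D(Q)\le D(Q')/\lambda$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:cycle}}

\begin{proof}
Let $r\in[1,5/4]$, $s=1/(2-r)$, and $r'=1/(2-s)$. Then $s\in[1,4/3]$ and $r'\in[1,3/2]$. The positions $G(r)$, $H(s)$, and $G(r')$ are normalized, because each block contributes $1/2$. The other two positions in Table \ref{tab:cycle} are normalized because
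\[
\frac1{2s}+\frac r2=1\qquad\text{and}\qquad\frac s2+\frac1{2r'}=1.
\]
In each row, only the speaker's entries change, and her entry on the block not named in the third column is multiplied by the stated $\lambda\ge1$. Lemma \ref{lem:peel} therefore gives
\begin{equation}\label{eq:cycle}
D(G(r))\le\frac{D(H(s))}{rs},\qquad D(H(s))\le\frac{D(G(r'))}{sr'}.
\end{equation}
The second inequality holds for every $s\in[1,4/3]$, since $r\mapsto s$ maps $[1,5/4]$ onto this interval.

By continuity, $D(G(r))$ attains a maximum $\delta$ on $[1,3/2]$. Exchanging the players turns $G(r)$ into $G(3/(2r))$, so there is a maximizer with $r\le\sqrt{3/2}<5/4$.

If $r>1$, then \eqref{eq:cycle} gives $\delta\le\delta/r$, and so $\delta=0$. If $r=1$, Alice's vector in $G(1)$ is the average of $(1,1,0,0,0)$ and $(0,0,\frac23,\frac23,\frac23)$, while all of Bob's entries equal $1/2$. The two resulting positions are $[2;1,\frac12]$ and $[3;\frac23,\frac12]$. Both are tight by Lemma \ref{lem:thin}, and again $\delta=0$.

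Hence every $G(r)$ with $r\in[1,3/2]$ is tight. By the second inequality in \eqref{eq:cycle}, so is every $H(s)$ with $s\in[1,4/3]$.
\end{proof}

\subsection{Proofs of Proposition \ref{prop:tight}, Theorem \ref{thm:two}, and Corollary \ref{cor:prior}}

\begin{proof}[Proof of Proposition \ref{prop:tight}]
\textbf{Case 1: $M=4$.} The assumptions force $a=b=1/2$, and Lemma \ref{lem:thin} applies.

\medskip\noindent\textbf{Case 2: $M=5$.} By symmetry, assume that $b\le a$. Then $2/5\le b\le1/\sqrt5<9/20$, and so
\[
d:=\frac{5b-1}3\in\Big[\frac13,\frac5{12}\Big].
\]
Bob's vector $b\one$ is the average of the rearrangements of $(\frac12,\frac12,d,d,d)$. It therefore suffices to show that the normalized position $\pos a{\frac12}ad$ is tight.

Alice's pair of entries $(a,a)$ lies on the line $\{(a',c'):a'+3dc'=1\}$. Since $a\le1/2$, it lies between the point of this line with $a'=1/2$ and the point with $c'=1/2$. By concavity, it is enough to show that the two corresponding positions are tight.

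The first position is $G(1/(2d))$. It is tight by Lemma \ref{lem:cycle}, because $1/(2d)\in[6/5,3/2]$. The second is
\[
\pos{\tfrac1{2s}}{\tfrac12}{\tfrac12}{d},\qquad\text{where }s:=\frac1{2-3d}\in\Big[1,\frac43\Big].
\]
Here Alice's entry on block II is admissible. By Lemma \ref{lem:peel} with $\lambda=s$, the loss of this position is at most that of $\pos{\frac1{2s}}{\frac s2}{\frac12}{\frac13}$. The latter is $H(s)$ with the players exchanged, and is therefore tight.

\medskip\noindent\textbf{Case 3: $M>5$.} Let $m:=\max\{5,\lceil2/b\rceil\}$. Since $2/b=2Ma\le M$, we have $m\le M$. Since $b\le1/2$, both $5$ and $2/b+1$ are at most $5/(2b)$. Thus $2/b\le m\le5/(2b)$, which means that $a':=1/(mb)\in[2/5,1/2]$. Applying Lemma \ref{lem:thin} twice,
\[
D[M;a,b]\le D[m;a',b]\le D[5;a',1/(5a')].
\]
Both $a'$ and $1/(5a')$ are at most $1/2$, so the last loss is zero by Case 2.
\end{proof}

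\begin{proof}[Proof of Theorem \ref{thm:two} and Corollary \ref{cor:prior}]
When Alice is the owner with probability $\alpha$, the value is $V(x,y)$ for $x=(\alpha/M)\one$ and $y=((1-\alpha)/M)\one$. Dividing both vectors by $\sqrt{x\cdot y}=\sqrt{\alpha(1-\alpha)/M}$ gives the normalized position $[M;a,b]$ with
\[
a^2=\frac\alpha{(1-\alpha)M},\qquad b^2=\frac{1-\alpha}{\alpha M}.
\]
The assumption on $\alpha$ says exactly that $a,b\le1/2$. By Proposition \ref{prop:tight} and homogeneity, $V(x,y)=\sqrt{\alpha(1-\alpha)/M}$. Theorem \ref{thm:two} is the case $\alpha=1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}

\begin{proof}
\textbf{If.} Let $M=m^2$, and let each player announce one base-$m$ digit of the secret, with the non-owner guessing uniformly. The output is correct with probability $1/m$. Given the transcript and a correct output, each player is the owner with probability $1/2$.

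\medskip\noindent\textbf{Only if.} Suppose that a protocol, not necessarily with full support, wins with probability $1/(2\sqrt M)$. Write
\[
A_\tau:=a_1(\tau|o(\tau)),\quad B_\tau:=a_2(\tau|o(\tau)),\quad A^0_\tau:=a_1(\tau|\emptyset),\quad B^0_\tau:=a_2(\tau|\emptyset).
\]
By \eqref{eq:product}, $\sum_\tau A^0_\tau B^0_\tau=1$ and $\sum_\tau A_\tau B_\tau\le M$. The Cauchy--Schwarz inequality then gives
\[
\sqrt M=\sum_\tau\min\{A_\tau B^0_\tau,\,A^0_\tau B_\tau\}\le\sum_\tau\sqrt{A_\tau B_\tau\cdot A^0_\tau B^0_\tau}\le\Big(\sum_\tau A_\tau B_\tau\Big)^{1/2}\le\sqrt M.
\]
Equality holds throughout, which has three consequences:
\begin{enumerate}[(a)]
\item $\sum_\tau A_\tau B_\tau=M$, so $a_1(\tau|\omega)a_2(\tau|\omega)=0$ whenever $\omega\ne o(\tau)$;
\item $A_\tau B_\tau=MA^0_\tau B^0_\tau$ for every $\tau$;
\item if $A^0_\tau B^0_\tau>0$, then $A_\tau B^0_\tau=A^0_\tau B_\tau$, and hence $A_\tau=\sqrt MA^0_\tau$ and $B_\tau=\sqrt MB^0_\tau$.
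\end{enumerate}

Next, for every $\mathbb Q$-linear map $f:\R\to\R$ and all types $\theta_1,\theta_2$,
\begin{equation}\label{eq:dehn}
\sum_\tau f\big(a_1(\tau|\theta_1)\big)\,f\big(a_2(\tau|\theta_2)\big)=f(1)^2.
\end{equation}
Indeed, extend $a_1$ and $a_2$ to all nodes of the tree. At any internal node, the speaker's factor is the sum of her factors at the children, and the listener's factor is the same at every child. Replacing a node by its children therefore preserves the sum in \eqref{eq:dehn}. The tree is finite, and the sum at the root is $f(1)^2$.

If $M$ is not a square, then $\sqrt M$ is irrational, and we may choose $f$ with $f(1)=1$ and $f(\sqrt M)=0$. The map $\tilde f(t):=f(\sqrt Mt)$ is also $\mathbb Q$-linear. Sum \eqref{eq:dehn} over the $M$ profiles $(\omega,\omega)$ and use (a). Then use (b) and (c), noting that both products below vanish when $A^0_\tau B^0_\tau=0$. Finally, apply \eqref{eq:dehn} to $\tilde f$ and the profile $(\emptyset,\emptyset)$. This gives
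\[
M=\sum_\tau f(A_\tau)f(B_\tau)=\sum_\tau\tilde f(A^0_\tau)\tilde f(B^0_\tau)=\tilde f(1)^2=0,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:small}}

We repeatedly use two facts. The product of a nonnegative convex function of $x$ and a nonnegative convex function of $y$ is biconvex, and a maximum of biconvex functions is biconvex.

\begin{proof}
\textbf{Two values.} Start from $x=y=(1,1)$, fix a protocol with full support, and let $m:=\E_0Z$. By Lemma \ref{lem:value}, $\E_0Z^2\le2$, so $m\le\sqrt2$. We show that $m\le2-e^{-1/2}$, and may assume that $m>1$.

For $T\ge1$, the function $F_T(x,y):=(T-x_1)^+(T-y_2)^+$ is biconvex. At the final position, either $x^\tau_1\ge Z$ or $y^\tau_2\ge Z$. Hence $F_T(x^\tau,y^\tau)\le T(T-Z)^+$, and Lemma \ref{lem:value}(iii) gives
\[
T\,\E_0(T-Z)^+\ge(T-1)^2.
\]
Because $\E_0(Z-T)^+=m-T+\E_0(T-Z)^+$, it follows that
\[
\E_0(Z-T)^+\ge\begin{cases}m-T,&\text{if }0\le T\le1,\\ m-2+1/T,&\text{if }T\ge1.\end{cases}
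\]
Let $T^*:=1/(2-m)>1$. Then
\begin{align*}
2\ge\E_0Z^2&=2\int_0^\infty\E_0(Z-T)^+\,dT\\
&\ge2\int_0^1(m-T)\,dT+2\int_1^{T^*}\Big(m-2+\frac1T\Big)dT=1+2\ln T^*.
\end{align*}
Thus $T^*\le e^{1/2}$, that is, $m\le2-e^{-1/2}$. Since $P(2)=V(\one,\one)/4$, the first bound follows.

\medskip\noindent\textbf{Three values.} For $x,y\in\R_+^3$ and $j\in\{1,2,3\}$, let
\[
u_j:=1-x_j,\qquad\bar u_j:=1-\sum_{i\ne j}x_i,\qquad v_j:=1-y_j,\qquad\bar v_j:=1-\sum_{i\ne j}y_i.
\]
Each of these is at most one. Define the biconvex functions
\[
\Gamma:=\max_j\max\{u_j^+\bar v_j^+,\ \bar u_j^+v_j^+\},\qquad\Lambda:=\Big(2-\sum_ix_i\Big)^+\Big(2-\sum_iy_i\Big)^+-\frac1{16}.
\]
Let $O:=\{x\in\R^3_+:u_j>0\text{ and }\bar u_j<1/4\text{ for all }j\}$, which is open relative to $\R^3_+$. Set $F:=\max\{\Lambda,6\Gamma\}$ on $O\times O$, and $F:=6\Gamma$ elsewhere.

\medskip\noindent\textbf{Step 1: $F$ is biconvex.} Note that $2-\sum_ix_i=u_j+\bar u_j$, and likewise for $y$. On the closure of $O\times O$, we therefore have, for every $j$,
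\begin{equation}\label{eq:Lambda}
\Lambda\le(u_j+\bar u_j^+)(v_j+\bar v_j^+)-\frac1{16}\le u_jv_j+2\Gamma.
\end{equation}
Fix $y\in O$, and let $x$ be on the relative boundary of $O$. Then some $j$ has $u_j=0$ or $\bar u_j=1/4$. In the latter case, $v_j\le4\Gamma$. In both cases, \eqref{eq:Lambda} gives $\Lambda\le6\Gamma$. Hence $F(\cdot,y)$ is continuous.

Now restrict $F(\cdot,y)$ to a segment. Near any point of $O$, it is a maximum of two convex functions. At any other point, it equals the convex function $6\Gamma$, which lies below it everywhere. So the midpoint inequality holds at every interior point of the segment for all sufficiently small steps. A continuous function with this property is convex. If instead $y\notin O$, then $F(\cdot,y)=6\Gamma(\cdot,y)$ is convex. The argument in $y$ is symmetric.

\medskip\noindent\textbf{Step 2: $F\le6(1-\zeta)^+$, where $\zeta:=\max_i\min\{x_i,y_i\}$.} Let $i$ attain the maximum. Then $u_i$ and $v_i$ are at most $1-\zeta$, and so are $\bar u_j$ and $\bar v_j$ for $j\ne i$. Each product in the definition of $\Gamma$ contains one of these terms, so $\Gamma\le(1-\zeta)^+$. On $O\times O$, inequality \eqref{eq:Lambda} with $j=i$ gives $\Lambda\le3(1-\zeta)^+$.

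\medskip\noindent\textbf{Step 3: the bound.} Start from the normalized position $x=y=\one/\sqrt3$, which lies in $O\times O$. There,
\[
F\ge(2-\sqrt3)^2-\frac1{16}>0.009.
\]
For any protocol with full support, $\E_0Z^2\le1$, and so $\E_0(1-Z)^2\le2(1-\E_0Z)$. By Steps 1 and 2 and Lemma \ref{lem:value}(iii),
\[
0.009<6\,\E_0(1-Z)^+\le6\sqrt{2(1-\E_0Z)}.
\]
Hence $\E_0Z<1-10^{-6}$. Since $P(3)=V(x,y)/(2\sqrt3)$, the second bound follows. Both bounds are strictly below $1/(2\sqrt M)$, which together with Theorem \ref{thm:two} gives the last assertion.
\end{proof}

\end{document}
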